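# Exact Speed-up Analysis of the Multiproposal Metropolis Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiproposal Metropolis algorithm draws $K$ candidates at each step and moves to at most one of them. We determine the best spectral gap that can be guaranteed with $K$ Gaussian random-walk proposals, for smooth strongly log-concave targets in dimension $d$ with condition number $\kappa$. It is of order $\log K/(\kappa d)$ for $2\le K\le e^d$. For fixed $\kappa$, when $K\to\infty$ and $\log K=o(d)$, it is asymptotic to $\min\{4\log K,\log(Kd)\}/(\kappa d)$, and explicit gradient-free algorithms attain this value. The transition at $K=d^{1/3}$ is caused by the holding probability at the mode. We also show that a logarithmic barrier persists for non-reversible and adaptive algorithms.

**Keywords:** multiple-try Metropolis, parallel Markov chain Monte Carlo, exact convergence rate.

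## 1. Introduction

Markov chain Monte Carlo is sequential, while modern hardware is parallel. A common response is to propose $K$ states at once, evaluate the target at all of them in parallel, and select one. Multiple-try Metropolis [16] and the algorithms of Tjelmeland [20] and Calderhead [8] work in this way.

Let $\mathcal C(m,L)$ be the class of densities $\pi\propto e^{-U}$ on $\mathbb R^d$ with $U\in C^2$ and $mI\preceq\nabla^2U\preceq LI$, and put $\kappa=L/m$. With one Gaussian random-walk proposal, the spectral gap of a well-tuned Metropolis chain is at least of order $1/(\kappa d)$ [1]. Pozza and Zanella [19] showed that any reversible chain $P$ using $K$ such proposals satisfies
$$\operatorname{Gap}(P)\le C\kappa\,\frac{(\log K+\log d)^2}{d}.\tag{1.1}$$
This excludes a gain that is polynomial in $K$, but it leaves two questions open.

- **(Q1)** *What is the true order of the gain?* The bound (1.1) does not tell us whether the square or the term $\log d$ is needed. Nor does it tell us whether any algorithm gains an unbounded factor.
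- **(Q2)** *What is the exact optimal rate, and which algorithm attains it?* The selection rule and the dependence between proposals are free, so the optimization is over a large family of chains.

We answer both questions. The guiding idea comes from Wang's exact analysis of the independence sampler [22]. There, the holding probability at the state of largest importance weight bounds the speed of convergence from one side. A minorization in terms of the same weight matches it from the other side.

Here the corresponding state is the mode. Conditionally on an auxiliary point, Tjelmeland's algorithm is a multiproposal independence sampler. Minorizing it shows that, away from the bulk of the target, the holding probability is the only obstruction. A second minorization handles the bulk.

### 1.1 Our contributions

Define the optimal guaranteed gap
$$\Gamma(d,K,\kappa)=\inf_{\pi\in\mathcal C(m,L)}\ \sup_{\sigma>0}\ \sup_P\ \operatorname{Gap}(P).$$
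The last supremum is over all $K$-proposal kernels for $\pi$ with step size $\sigma$ (Definition 1). Table 1 lists the results.

| Setting | Result |
|---|---|
| Every target and every $K$-proposal kernel | $\operatorname{Gap}\le4\kappa(1+\log K)/d$ (Theorem 1) |
| $d\ge8$, $2\le K\le e^d$, any $\kappa$ | $\Gamma\asymp\log K/(\kappa d)$ (Theorem 2) |
| $\kappa$ fixed, $K\to\infty$, $\log K=o(d)$ | $\Gamma\sim\min\{4\log K,\log(Kd)\}/(\kappa d)$ (Theorem 3) |
| Non-reversible or adaptive algorithms | Decorrelation needs $d/(32\kappa^2(1+\log K))$ steps (Theorem 4) |

*Table 1. Summary of the results.*

Theorems 1 and 2 answer Q1, and Theorem 3 answers Q2. The upper bounds allow selection rules with complete knowledge of $\pi$. The algorithms that match them use only $L$ and $O(K)$ evaluations of $U$ per step.

### 1.2 Organization

Section 2 describes the algorithms, the tools and earlier work. Section 3 finds the order of the speed-up, and Section 4 finds the constant. Section 5 treats non-reversible and adaptive algorithms.

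## 2. Preliminaries

### 2.1 The multiproposal algorithms

Write $q(x,\cdot)$ for the density of $N(x,\sigma^2I)$ and $\varphi_h$ for that of $N(0,hI)$. Throughout, $h=\sigma^2/2$ and $Z\sim N(0,I)$.

**Definition 1.** A *$K$-proposal kernel with step size $\sigma$* is a $\pi$-reversible Markov kernel of the following form. From $x$, draw $(Y_1,\dots,Y_K)$ from any joint law whose marginals are all $q(x,\cdot)$. Then move to one of $x,Y_1,\dots,Y_K$ by any randomized rule.

Mixtures of such kernels, with the same $\sigma$, are again of this form. We use two examples.

**Algorithm 1 (Tjelmeland's kernel $T_K$ [20]).**
1. Draw $u\sim N(x,hI)$.
2. Draw $Y_1,\dots,Y_K$ independently from $N(u,hI)$.
3. Select one of $x,Y_1,\dots,Y_K$ with probability proportional to $\pi$.

Its density off the diagonal is
$$T_K(x,y)=K\int\varphi_h(u-x)\varphi_h(y-u)\,\mathbb E\Big[\frac{\pi(y)}{\pi(x)+\pi(y)+\sum_{i=2}^K\pi(Y_i)}\,\Big|\,u\Big]du.\tag{2.1}$$

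**Algorithm 2 (multiple-try kernel $M_K$ with square-root weights [11, 16]).** Put $w(x,y)=\sqrt{\pi(y)/\pi(x)}$.
1. Draw $Y_1,\dots,Y_K$ independently from $q(x,\cdot)$. Select $y$ among them with probability proportional to $w(x,Y_i)$.
2. Draw $X_2,\dots,X_K$ independently from $q(y,\cdot)$, and put $X_1=x$.
3. Move to $y$ with probability $\min\{1,\sum_iw(x,Y_i)/\sum_iw(y,X_i)\}$.

Let $S_x$ be a sum of $K-1$ independent copies of $w(x,x+\sigma Z)$. With $S_x$ and $S_y$ independent, the density off the diagonal is
$$M_K(x,y)=Kq(x,y)w(x,y)\,\mathbb E\Big[\frac1{\max\{w(x,y)+S_x,\ w(y,x)+S_y\}}\Big].\tag{2.2}$$
Both (2.1) and (2.2) become symmetric after multiplication by $\pi(x)$, so both kernels are reversible.

### 2.2 Markov chain convergence

For a reversible kernel $P$, let $X\sim\pi$ and $X'\sim P(X,\cdot)$, and set
$$\mathcal E_P(F)=\tfrac12\mathbb E\big(F(X')-F(X)\big)^2,\qquad\operatorname{Gap}(P)=\inf_F\frac{\mathcal E_P(F)}{\operatorname{Var}_\pi F}.$$
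The norm $\|\cdot\|$ is that of $L^2(\pi)$. Rescaling space changes neither the gap nor $\kappa$, so **we take $L=1$ and $m=1/\kappa$ from now on**.

We use the following standard facts, for $\pi\in\mathcal C(m,1)$ with covariance matrix $\Sigma$.

- **(F1)** $m\operatorname{Var}_\pi G\le\mathbb E_\pi|\nabla G|^2$. This needs only $\nabla^2U\succeq mI$ [6].
- **(F2)** The open $s$-neighbourhood of a set $B$ has $\pi$-measure at least $\Phi(\Phi^{-1}(\pi(B))+s\sqrt m)$, where $\Phi$ is the standard normal distribution function. Also $\pi(f>\mathbb E_\pi f+s)\le e^{-ms^2/2}$ for every 1-Lipschitz $f$ [3].
- **(F3)** $\mathbb E_\pi|\nabla U|^2=\mathbb E_\pi\Delta U\le d$ and $\operatorname{tr}\Sigma\ge d$. These follow from integration by parts and Cauchy–Schwarz.
- **(F4)** $\mathbb Ee^{a(f(Z)-\mathbb Ef(Z))}\le\mathbb Ee^{2a^2|\nabla f(Z)|^2}$ for $f\in C^1$ with $f(Z)$ integrable [18].
- **(F5)** $\mathbb E|\sum_i\eta_i|^\beta\le2\sum_i\mathbb E|\eta_i|^\beta$ for independent centred $\eta_i$ and $1\le\beta\le2$ [21].

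### 2.3 Related works

Bédard, Douc and Moulines [5] obtain diffusion limits for multiple-try methods with fixed $K$. Gagnon, Maire and Zanella [11] introduce locally balanced weights and relate the large-$K$ limit to Langevin proposals. Glatt-Holtz et al. [12] study the limit $K\to\infty$ more broadly. Caprio, Power and Wang [9] compare multiple-try Metropolis with its idealized limit through Poincaré inequalities. We know of no earlier lower bound on the gap over $\mathcal C(m,L)$ that grows without bound in $K$.

For independent proposals, the minorization goes back to Mengersen and Tweedie [17], and Wang [22] proved that it is exact. Yang and Liu [23] extended the exact rate to the multiple-try independence sampler. Andrieu, Lee and Vihola [2] gave the minorization for iterated importance resampling that we use in (4.3).

The closest work is [19], and Lemma 1 is taken from it. Holding probabilities are used to bound convergence rates in [1, 7, 19]. The passage from overlap of kernels to expansion of small sets in Lemma 3 follows [1, 13]. The limit of $T_K$ as $K\to\infty$ is the proximal sampler [15], and (4.4) is a version of the analysis in [10].

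## 3. The order of the speed-up

In this section $c$ and $C$ denote positive universal constants.

### 3.1 Upper bounds

**Theorem 1.** *For every $\pi\in\mathcal C(m,1)$ and every $K$-proposal kernel $P$,*
$$\operatorname{Gap}(P)\le\frac{4(1+\log K)}{m\operatorname{tr}\Sigma}\le\frac{4\kappa(1+\log K)}d.$$

The proof starts from the following comparison.

**Lemma 1** ([19]). *Off the diagonal, $\pi(dx)P(x,dy)$ has a density bounded by $K\min\{\pi(x),\pi(y)\}q(x,y)$.*

*Proof.* A move into a set requires a proposal in that set, so the density is at most $K\pi(x)q(x,y)$. By reversibility the density is symmetric. ∎

*Proof of Theorem 1.* Strong convexity gives
$$\min\{\pi(x),\pi(x+v)\}\le\sqrt{\pi(x)\pi(x+v)}\le\pi(x+v/2)\,e^{-m|v|^2/8}.$$
Let $V=X'-X$ be a stationary increment. By Lemma 1, $\mathbb P(|V|^2>s)\le\min\{1,Ke^{-ms/8}\}$. Integrating gives $\mathbb E|V|^2\le8(1+\log K)/m$.

Summing the definition of the gap over the $d$ coordinate functions gives $\operatorname{Gap}(P)\operatorname{tr}\Sigma\le\frac12\mathbb E|V|^2$. Now use (F3). ∎

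The extremal targets for $\Gamma$ are Gaussian. For $1\le k<d$, let $\pi_k$ be the centred Gaussian with precision matrix $H=\operatorname{diag}(mI_k,I_{d-k})$.

**Lemma 2.** *Every $K$-proposal kernel for $\pi_k$ with step size $\sigma$ satisfies*
$$\operatorname{Gap}(P)\le\frac{m\sigma^2}2\Big(1+\sqrt{2(1+\log K)/k}\Big)^2,\tag{3.1}$$
$$\operatorname{Gap}(P)\le\frac{m\sigma^2}2\,K\,(1+\sigma^2/4)^{-(d-k)/2},\tag{3.2}$$
$$\operatorname{Gap}(P)\le K\,(1+\sigma^2)^{-(d-k)/2}.\tag{3.3}$$

*Proof.* A tilde denotes the first $k$ coordinates of a vector. Testing on these coordinates gives $\operatorname{Gap}(P)\le m\,\mathbb E|\tilde V|^2/(2k)$.

Write $Y_i=X+\sigma Z_i$. Gaussian concentration and a union bound give $\mathbb P(\max_i|\tilde Z_i|>\sqrt k+s)\le Ke^{-s^2/2}$. Hence $\mathbb E(\max_i|\tilde Z_i|-\sqrt k)_+^2\le2(1+\log K)$. Since $|\tilde V|\le\sigma\max_i|\tilde Z_i|$, this proves (3.1).

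Next, $\int\sqrt{\pi_k(x)\pi_k(x+v)}\,dx=e^{-v^\top Hv/8}$. Lemma 1 therefore gives
$$\mathbb E|\tilde V|^2\le K\sigma^2\,\mathbb E\big[|\tilde Z|^2e^{-\sigma^2Z^\top HZ/8}\big]\le K\sigma^2k\,(1+\sigma^2/4)^{-(d-k)/2},$$
which proves (3.2).

Finally, let $B$ be a ball centred at the mode. By Lemma 1,
$$\mathcal E_P(1_B)\le K\int_B(\varphi_{\sigma^2}*\pi_k)(x)\,dx.$$
Divide by $\pi_k(B)(1-\pi_k(B))$ and let the radius tend to zero. The limit is $K\det(I+\sigma^2H)^{-1/2}$, which proves (3.3). ∎

The three bounds have different meanings. The first limits the length of a move. The second limits the probability of moving from a typical state. The third limits the probability of leaving the mode, and it is the analogue of the holding bound in [22].

### 3.2 A matching lower bound

**Theorem 2.** *For $d\ge1$, $K\ge2$ and $\sigma^2=2\log K/(3d)$, every $\pi\in\mathcal C(m,1)$ satisfies*
$$\operatorname{Gap}(T_K)\ge c\min\Big\{1,\frac{\log K}{\kappa d}\Big\}.$$
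*Moreover, for $d\ge8$ and $2\le K\le e^d$,*
$$c\,\frac{\log K}{\kappa d}\le\Gamma(d,K,\kappa)\le C\,\frac{\log K}{\kappa d}.$$

For arbitrary $\sigma$, define
$$N_0=\big\lceil e^{\sigma^2(d+2\sqrt d)/2}\big\rceil,\qquad p=\min\{1,K/N_0\}.\tag{3.4}$$
For small $\sigma$, $K/N_0$ agrees with the right side of (3.3) to leading exponential order when $k=o(d)$. The next lemma shows that $T_K$ leaves every sufficiently small set at a rate of order at least $p$.

**Lemma 3.** *If $f\ge0$ and $\pi(f>0)\le v\le1/2$, then*
$$\mathcal E_{T_K}(f)\ge c\,p\,\min\{1,m\sigma^2\log(1/v)\}\,\|f\|^2.$$
*In particular, $\operatorname{Gap}(T_K)\ge cp\min\{1,m\sigma^2\}$.*

*Proof.* By (2.1), $T_K(x,y)/K$ is nonincreasing in $K$. Hence $\mathcal E_{T_K}\ge(K/N_0)\mathcal E_{T_{N_0}}$ for $K\le N_0$, and we may assume $K\ge N_0$.

*Step 1: the chain moves.* Fix $x$, and write $u=x+\sqrt h\,\xi$ and $Y_i=u+\sqrt h\,\xi_i$. The median of a $\chi^2_d$ variable is at most $d$. So with probability at least $1/4$ we have $\nabla U(x)\cdot\xi\le0$ and $|\xi|^2\le d$.

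Given such a $\xi$, call the index $i$ good if
$$\nabla U(x)\cdot\xi_i\le0,\qquad|\xi_i|^2\le d,\qquad\xi\cdot\xi_i\le2\sqrt d.$$
This has probability at least $1/4-\Phi(-2)\ge1/5$. For good $i$, smoothness gives
$$\pi(Y_i)\ge\pi(x)e^{-|Y_i-x|^2/2}\ge\pi(x)/K.$$
If there are $J$ good indices, the probability of moving is at least $J/(K+J)\ge J/(2K)$. The chain therefore moves from $x$ with probability at least $1/40$.

*Step 2: nearby kernels overlap.* Let $|x-x'|\le\sigma/80$, and assume $\pi(x')\le\pi(x)$. The laws $N(x,hI)$ and $N(x',hI)$ are within $1/80$ in total variation. Given the same $u,Y_1,\dots,Y_K$, each $Y_i$ is at least as likely to be selected from $x'$ as from $x$. Thus
$$\|T_K(x,\cdot)-T_K(x',\cdot)\|_{\rm TV}\le1-1/80.$$

*Step 3: small sets expand.* Let $0<\pi(B)\le v$. Put
$$B_1=\{x\in B:T_K(x,B^c)<1/160\},\qquad B_2=\{x\notin B:T_K(x,B)<1/160\},$$
and let $B_3$ be the complement of $B_1\cup B_2$. By Step 2, $B_1$ and $B_2$ are at distance at least $\sigma/80$. By reversibility, the stationary flow from $B$ to $B^c$ is at least $\pi(B_3)/320$.

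If $\pi(B_1)\le\pi(B)/2$, then $\pi(B_3)\ge\pi(B)/2$. Otherwise apply (F2) to $B_1$, together with the elementary estimate
$$\Phi(\Phi^{-1}(a)+s)-a\ge ca\min\{1,s\sqrt{\log(1/a)}\},\qquad0<a\le1/2.$$
In both cases the flow is at least $\theta\pi(B)$, where $\theta=c\min\{1,\sigma\sqrt{m\log(1/v)}\}$.

Apply this to the level sets of $f^2$ and use Cauchy–Schwarz:
$$\theta\|f\|^2\le\tfrac12\mathbb E|f(X')^2-f(X)^2|\le\sqrt{2\mathcal E_{T_K}(f)}\,\|f\|.$$
This proves the first claim. The second follows by applying it, with $v=1/2$, to the positive and negative parts of a function with median zero. ∎

*Proof of Theorem 2.* The stated step size gives $N_0\le K$, so the lower bounds follow from Lemma 3.

For the upper bound take $k=\lfloor d/2\rfloor$ and $\tau=4e^4\log K/d$. If $\sigma^2\le\tau$, then (3.1) gives $\operatorname{Gap}(P)\le Cm\tau$.

The function $s\mapsto s(1+s/4)^{-d/4}$ decreases for $s\ge16/(d-4)$, and hence for $s\ge\tau$. Also $(1+\tau/4)^{d/4}\ge K$, because $1+e^4y\ge e^{4y}$ for $y\in[0,1]$. So if $\sigma^2>\tau$, then (3.2) gives $\operatorname{Gap}(P)\le m\tau/2$. ∎

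This answers Q1. The guaranteed gain from $K$ proposals is of order $\log K$, and Algorithm 1 achieves it.

## 4. The exact speed-up

Put
$$t^\star=\min\{8\log K,\ 2\log(Kd)\}.$$

**Theorem 3.** *Fix $\kappa\ge1$. Let $d\to\infty$ and $K=K_d\to\infty$, with $\log K=o(d)$. Then*
$$\Gamma(d,K,\kappa)=(1+o(1))\,\frac{t^\star}{2\kappa d}=(1+o(1))\,\frac{\min\{4\log K,\log(Kd)\}}{\kappa d}.$$
*More precisely, fix $\delta\in(0,1/4]$, take $\sigma^2=(1-\delta)t^\star/d$, and let*
$$P=\begin{cases}T_K&\text{if }\log K>d^{1/4},\\(1-\delta)M_K+\delta T_K&\text{if }\log K\le d^{1/4}.\end{cases}\tag{4.1}$$
*Then $\operatorname{Gap}(P)\ge\big((1-\delta)^2-o(1)\big)\,t^\star/(2\kappa d)$, uniformly over $\pi\in\mathcal C(m,1)$.*

In this section constants may depend on $\kappa$ and $\delta$, and $d$ is large. Every $o(1)$ is uniform over targets, states and test functions. We write $t=\sigma^2d$.

*Proof of the upper bound in Theorem 3.* Use $\pi_k$ with $k=\lceil\sqrt{d\log K}\rceil$, so that $\log K=o(k)$ and $k=o(d)$. Fix $\eta>0$. If $t\le(1+\eta)t^\star$, then (3.1) gives
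$$\operatorname{Gap}(P)\le(1+\eta+o(1))\,\frac{mt^\star}{2d}.$$

Now let $t>(1+\eta)t^\star$. The right side of (3.2) decreases in $t$ for $t\ge8d/(d-k-2)$, and that of (3.3) decreases everywhere. We may therefore evaluate both at $t=(1+\eta)t^\star$, which is $o(d)$.

- If $t^\star=8\log K$, then (3.2) gives $\operatorname{Gap}(P)\le C(t^\star/d)K^{-\eta+o(1)}$.
- If $t^\star=2\log(Kd)$, then (3.3) gives $\operatorname{Gap}(P)\le d^{-1}(Kd)^{-\eta+o(1)}$.

Both bounds are $o(t^\star/d)$. Finally let $\eta\downarrow0$. ∎

From now on $t=(1-\delta)t^\star$, and $P$ is given by (4.1). Note that $t\to\infty$ and $\sigma\to0$.

### 4.1 Reduction to bounded functions

We first use Lemma 3 to rule out test functions that concentrate on very small sets, such as a neighbourhood of the mode.

If $\log K>d^{1/4}$, then $\log N_0=(1-\delta+o(1))\log K$, so $p=1$.

If $\log K\le d^{1/4}$, then $t\le8\log K\le8d^{1/4}$ and $N_0\le Ce^{t/2}\le C(Kd)^{1-\delta}$. Since $t^2K^{-\delta}\le C$, we obtain
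$$t^2/p\le Cd^{1-\delta}.\tag{4.2}$$

In both cases $\sigma^2/p\to0$. Put $b=\exp(d^{\delta/4}/p)$.

**Lemma 4.** *Let $F$ have mean $0$ and variance $1$, with $\mathcal E_P(F)\le m\sigma^2/2$. Then $\bar F=\max\{-b,\min\{F,b\}\}$ satisfies $\operatorname{Var}_\pi\bar F=1-o(1)$.*

*Proof.* The function $f=(|F|-b)_+=|F-\bar F|$ is supported on a set of measure at most $b^{-2}$. Also $\mathcal E_{T_K}(f)\le\mathcal E_{T_K}(F)\le m\sigma^2/(2\delta)$. Lemma 3 gives
$$\|f\|^2\le C\Big(\frac{\sigma^2}p+\frac1{p\log b}\Big)=o(1).\qquad∎$$

Truncation does not increase a Dirichlet form. To prove the lower bound in Theorem 3, it is therefore enough to show, for $F$ as in Lemma 4, that
$$\mathcal E_{T_K}(\bar F)\ge(1-o(1))\frac{m\sigma^2}2\quad\text{if }\log K>d^{1/4},$$
$$\mathcal E_{M_K}(\bar F)\ge(1-o(1))\frac{m\sigma^2}2\quad\text{if }\log K\le d^{1/4}.$$
Letting $\delta\downarrow0$ then gives the formula for $\Gamma$.

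### 4.2 A large number of proposals

*Proof of the lower bound when $\log K>d^{1/4}$.* Let $X\sim\pi$ and $u=X+\sqrt h\,\xi$, with $\xi$ an independent standard Gaussian. The density of $u$ is $\pi^h=\pi*\varphi_h$. The conditional density of $X$ is
$$\pi_u(x)=w_u(x)\varphi_h(x-u),\qquad w_u(x)=\pi(x)/\pi^h(u).$$
Given $u$, Algorithm 1 is an independence sampler for $\pi_u$ with importance weight $w_u$. This weight has mean one under the proposal. Jensen's inequality in (2.1) gives the minorization
$$\pi(x)T_K(x,y)\ge\int\pi^h(u)\,\pi_u(x)\pi_u(y)\,\frac K{K-1+w_u(x)+w_u(y)}\,du.\tag{4.3}$$

We next bound the weight. Jensen's inequality applied to $\pi^h(u)$, followed by smoothness of $U$, gives
$$\log w_u(X)\le\sqrt h\,\nabla U(X)\cdot\xi+\tfrac h2(|\xi|^2-d)+\tfrac t2.$$
The last term is $(1-\delta+o(1))\log K$. By (F2) and (F3), $|\nabla U(X)|\le2\sqrt d$ outside an event of probability $e^{-cd}$. On this likely event the first term is conditionally Gaussian with variance at most $2t$. The second term exceeds $(\delta/8)\log K$ with probability at most $e^{-cd}$. Therefore
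$$\mathbb P\big(w_u(X)>K^{1-\delta/2}\big)\le CK^{-c}.$$

Restrict (4.3) to pairs for which both weights are at most $K^{1-\delta/2}$. This gives
$$\mathcal E_{T_K}(\bar F)\ge(1-o(1))\,\mathbb E\operatorname{Var}(\bar F(X)\mid u)-Cb^2K^{-c}.$$
Since $\log b\le d^{1/16}$ and $\log K>d^{1/4}$, the last term is $o(\sigma^2)$.

Let $G(u)=\mathbb E(\bar F(X)\mid u)$. Then $\nabla G=h^{-1}\operatorname{Cov}(\bar F(X),X\mid u)$. The density $\pi_u$ is $h^{-1}$-strongly log-concave, so its covariance is at most $hI$ by (F1). Hence
$$|\nabla G|^2\le h^{-1}\operatorname{Var}(\bar F(X)\mid u).$$
The convolution $\pi^h$ has Poincaré constant at most $m^{-1}+h$. The variance decomposition now gives
$$\operatorname{Var}_\pi\bar F\le\Big(2+\frac1{mh}\Big)\,\mathbb E\operatorname{Var}(\bar F(X)\mid u).\tag{4.4}$$
Since $h=\sigma^2/2\to0$, the claim follows from Lemma 4. ∎

### 4.3 A moderate number of proposals

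Assume now that $\log K\le d^{1/4}$. We will show that, on typical pairs of states, $M_K$ dominates a smoothly truncated Langevin step.

Put $\varepsilon=d^{-\delta/4}$ and $D=\varepsilon^2d/t^2$. From $t\le8d^{1/4}$ and (4.2) we get $D\ge cd^{3/8}$ and $D\ge cd^{\delta/2}/p$. Consequently,
$$t^{3/2}/\sqrt d=o(\varepsilon),\qquad\log b+\log K+\log d=o(D).\tag{4.5}$$

Define
$$g(x)=\sigma\nabla U(x),\qquad r_x(z)=U(x+\sigma z)-U(x)-g(x)\cdot z,$$
$$\bar r(x)=\mathbb Er_x(Z),\qquad\mu(x)=\mathbb Ew(x,x+\sigma Z).$$
The set of typical states is
$$\mathcal G=\big\{x:\ |g(x)|\le(1+\varepsilon)\sqrt t,\ \ \big|\bar r(x)-\tfrac12|g(x)|^2\big|\le\varepsilon\big\}.$$

**Lemma 5.**
1. *For all $x$ and all $|v|\le2\sqrt t$, we have $\mathbb P(|r_x(Z+v)-\bar r(x)|>\varepsilon)\le2e^{-cD}$.*
2. *$\pi(\mathcal G^c)\le3e^{-cD}$.*
3. *For $x\in\mathcal G$, we have $\mu(x)=e^{-|g(x)|^2/8+O(\varepsilon)}$ and $\mathbb E|S_x/(K\mu(x))-1|=o(1)$.*

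*Proof.* (1) We have $|\nabla r_x(z)|\le\sigma^2|z|$. It follows that
$$|\mathbb Er_x(Z+v)-\bar r(x)|\le\sigma^2|v|(\sqrt d+|v|)=o(\varepsilon).$$
By (F4), for $|a|\le1/(4\sigma^2)$,
$$0\le\log\mathbb E\exp\big\{a\big(r_x(Z+v)-\mathbb Er_x(Z+v)\big)\big\}\le Ca^2t^2/d.\tag{4.6}$$
Markov's inequality with $a=\pm c\varepsilon d/t^2$ proves (1).

(2) By (F2) and (F3), the first condition in $\mathcal G$ fails with probability at most $e^{-m\varepsilon^2d/2}\le e^{-cD}$.

For the second condition, set $W(x)=\int_0^1\mathbb EU(x+\sigma\sqrt s\,Z)\,ds$. The heat equation gives $\bar r=\frac{\sigma^2}2\Delta W$. We also have $0\preceq\nabla^2W\preceq I$ and $|\nabla W-\nabla U|\le\sqrt t$.

For $|a|\le1/2$, the map $x\mapsto x+a\nabla W(x)$ is a diffeomorphism. Change variables, and use smoothness of $U$ and the inequality $\log(1+s)\ge s-s^2$ for $|s|\le1/2$:
$$1=\int\pi(x+a\nabla W)\det(I+a\nabla^2W)\,dx\ge\mathbb E_\pi\exp\Big\{a(\Delta W-\nabla U\cdot\nabla W)-\tfrac{a^2}2|\nabla W|^2-a^2d\Big\}.$$
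Where the first condition holds, $|\nabla W|^2\le4d$. Take $a=\pm\varepsilon/(6t)$. Then the probability that the first condition holds and $\sigma^2|\Delta W-\nabla U\cdot\nabla W|>\varepsilon$ is at most $2e^{-D/12}$.

Under the first condition we also have
$$\big|\sigma^2\nabla U\cdot\nabla W-|g|^2\big|\le2t^{3/2}/\sqrt d\le\varepsilon.$$
Together these estimates prove (2).

(3) Write $w=w(x,x+\sigma Z)=\exp\{-(g\cdot Z+r_x(Z))/2\}$. For $1\le\beta\le2$, a Gaussian shift and (4.6) give
$$\mathbb Ew^\beta=e^{\beta^2|g|^2/8}\,\mathbb Ee^{-\beta r_x(Z-\beta g/2)/2}=\exp\big\{\beta^2|g|^2/8-\beta|g|^2/4+O(\varepsilon)\big\}.$$
The choice $\beta=1$ gives the formula for $\mu$.

For $\beta=1+\delta$, use $|g|^2/8\le(1+\varepsilon)^2(1-\delta)\log K$ to get
$$\mathbb E(w/\mu)^{1+\delta}\le CK^{\delta(1-\delta^2)+o(1)}.$$
By (F5),
$$\mathbb E\Big|\frac{S_x}{(K-1)\mu(x)}-1\Big|^{1+\delta}\le CK^{-\delta^3+o(1)}\to0.\qquad∎$$

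We now construct the minorizing kernel. Let $\hat g(x)$ be the projection of $g(x)$ onto the centred ball of radius $2\sqrt t$. This map is $\sigma$-Lipschitz and equals $g$ on $\mathcal G$. Put $n(x)=\hat g(x)/(\delta\log K)$, and note that $\sup_x|n(x)|=o(1)$.

Fix a $C^1$ function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Define the probability density
$$k_x(\zeta)=\varphi_1(\zeta)\,\chi(n(x)\cdot\zeta)^2/\nu(x).$$
Its normalizing constant satisfies $\nu(x)=1-o(1)$. Let $Q(x,\cdot)$ be the density of
$$y=x+\sigma z,\qquad z=\zeta-\hat g(x)/2,\qquad\zeta\sim k_x.$$

**Lemma 6.** *There is a set $\mathcal A$ of pairs such that $Q(x,y)\le(1+o(1))M_K(x,y)$ on $\mathcal A$, and*
$$\iint_{\mathcal A^c}\pi(x)Q(x,y)\,dx\,dy\le CKe^{-cD}.$$

*Proof.* Let $\mathcal A_0$ be the set of pairs with
$$x\in\mathcal G,\qquad|n(x)\cdot\zeta|\le1,\qquad|\zeta|\le2\sqrt d,\qquad|r_x(z)-\bar r(x)|\le\varepsilon.$$
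Since $k_x\le2\varphi_1$, Lemma 5 shows that the complement of $\mathcal A_0$ has mass at most $Ce^{-cD}$.

On $\mathcal A_0$, write $g=g(x)$. Then $r_x(z)=|g|^2/2+O(\varepsilon)$, so
$$\frac{Q(x,y)}{q(x,y)}\le\frac{e^{-g\cdot z/2-|g|^2/8}}{\nu(x)}=(1+o(1))\,\frac{w(x,y)}{\mu(x)}.\tag{4.7}$$
Moreover,
$$|U(y)-U(x)|=|g\cdot\zeta|+O(\varepsilon)\le\delta\log K+O(\varepsilon),$$
whereas $K\mu(x)\ge K^{\delta-o(1)}$. Hence
$$w(x,y)+w(y,x)=o(K\mu(x)).\tag{4.8}$$

The identity $\pi(x)w(x,y)=\pi(y)w(y,x)$, together with (4.7) and (4.8), gives $\pi(x)Q(x,y)\le2K\pi(y)q(x,y)$ on $\mathcal A_0$. The part of $\mathcal A_0$ where $y\notin\mathcal G$ therefore has mass at most $2K\pi(\mathcal G^c)$. So $\mathcal A=\mathcal A_0\cap\{y\in\mathcal G\}$ satisfies the stated mass bound.

On $\mathcal A$ we have $|g(y)-g(x)|\le\sigma^2|z|\le3t/\sqrt d$. By (4.5) and Lemma 5(3), $\mu(y)=(1+o(1))\mu(x)$. Lemma 5(3) and (4.8) then yield
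$$\mathbb E\max\{w(x,y)+S_x,\ w(y,x)+S_y\}\le(1+o(1))K\mu(x).$$
Jensen's inequality in (2.2) gives
$$M_K(x,y)\ge(1-o(1))\,q(x,y)\,w(x,y)/\mu(x).$$
Comparing this with (4.7) completes the proof. ∎

*Proof of the lower bound when $\log K\le d^{1/4}$.* Put
$$G(x)=\int\bar F(y)Q(x,y)\,dy,\qquad R(x)=\int(\bar F(y)-\bar F(x))^2Q(x,y)\,dy.$$
Since $|\bar F|\le b$, Lemma 6 and (4.5) give
$$\mathbb E_\pi R\le(2+o(1))\,\mathcal E_{M_K}(\bar F)+Cb^2Ke^{-cD}=(2+o(1))\,\mathcal E_{M_K}(\bar F)+o(\sigma^2).\tag{4.9}$$
The right side is $O(\sigma^2)$, by the assumption on $F$. Since $(G-\bar F)^2\le R$, Lemma 4 gives $\operatorname{Var}_\pi G=1-o(1)$.

It remains to bound $\nabla G$. The function $G$ is locally Lipschitz. For almost every $x$ and every unit vector $e$,
$$\partial_eG(x)=\int(\bar F(y)-\bar F(x))\,s_e(x,y)\,Q(x,y)\,dy,$$
where $s_e=\partial_e\log Q$ has mean zero under $Q(x,\cdot)$. Explicitly, with $\chi$ and $\chi'$ evaluated at $n\cdot\zeta$,
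$$s_e=\Big(\zeta-\frac{2\chi'}\chi\,n\Big)\cdot\Big(\frac e\sigma-\frac{\partial_e\hat g}2\Big)+\Big(\frac{2\chi'}\chi\,\partial_en\cdot\zeta-\partial_e\log\nu\Big).$$

For any vector $v$, the $L^2(k_x)$ norm of $(\zeta-2n\chi'/\chi)\cdot v$ is at most
$$\nu^{-1/2}\big(1+2\|\chi'\|_\infty|n|\big)|v|=(1+o(1))|v|.$$
The last bracket in $s_e$ is its first term minus the mean of that term. Its norm is therefore at most $C|\partial_en|\le C\sigma$. Since $|\partial_e\hat g|\le\sigma$, the norm of $s_e$ is at most $(1+o(1))/\sigma$. By Cauchy–Schwarz,
$$|\nabla G(x)|^2\le(1+o(1))\,R(x)/\sigma^2.$$

Combining this with (F1) and (4.9) gives
$$(1-o(1))\,m\le\mathbb E_\pi|\nabla G|^2\le(2+o(1))\,\mathcal E_{M_K}(\bar F)/\sigma^2+o(1).$$
This is the required bound, and Theorem 3 is proved. ∎

**Example 1 (standard Gaussian target).** When $\kappa=1$, the class contains only $N(0,I)$ and its translates. For $K=\lceil d^\theta\rceil$ with $\theta>0$, the best gap over all $K$-proposal kernels and all step sizes is
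$$(1+o(1))\,\min\{4\theta,\,1+\theta\}\,\frac{\log d}d.$$
For $\theta<1/3$, the step size is limited by acceptance at typical states. For $\theta>1/3$, it is limited by holding at the mode. Increasing $K$ from $d^{1/3}$ to $d$ improves the optimal gap by a factor of only $3/2$.

This answers Q2.

## 5. Connections with non-reversible and adaptive algorithms

Lemma 1 depends on reversibility. One might hope to avoid the logarithm by steering the selection in a persistent direction, or by adapting the step size to the past. Neither change helps, as long as the proposed directions are uniform.

**Theorem 4.** *Let $(X_n)$ be adapted to a filtration $(\mathcal F_n)$, with $X_n\sim\pi\in\mathcal C(m,1)$ for every $n$. Suppose that*
$$X_{n+1}-X_n\in\{0,V_{n,1},\dots,V_{n,K}\},$$
*where each $V_{n,i}$ has a rotation-invariant law given $\mathcal F_n$. If $\operatorname{tr}\operatorname{Cov}(X_0,X_n)\le\frac12\operatorname{tr}\Sigma$, then*
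$$n\ge\frac d{32\kappa^2(1+\log K)}.$$

*Proof.* Put $V=X_{j+1}-X_j$, $v=\mathbb E(V\mid\mathcal F_j)$ and $\vartheta=2(1+\log K)/d$. We use the convention $0/|0|=0$.

A uniform point $\omega$ on the unit sphere satisfies $\mathbb P(e\cdot\omega>\sqrt s)\le e^{-ds/2}$ for every unit vector $e$ [4]. A union bound over the proposals gives, for $\mathcal F_j$-measurable $e$,
$$\mathbb E\big[(e\cdot V/|V|)_+^2\mid\mathcal F_j\big]\le\int_0^\infty\min\{1,Ke^{-ds/2}\}\,ds=\vartheta.$$
Take $e$ in the direction of $v$ and apply Cauchy–Schwarz. This gives $\mathbb E|v|^2\le\vartheta\,\mathbb E|V|^2$.

Since $\mathbb EU(X_{j+1})=\mathbb EU(X_j)$, strong convexity and (F3) give
$$\tfrac m2\,\mathbb E|V|^2\le-\mathbb E[\nabla U(X_j)\cdot v]\le\sqrt{d\,\vartheta\,\mathbb E|V|^2}.$$
Hence $\mathbb E|V|^2\le4\kappa^2d\vartheta$.

Split $X_n-X_0$ into its martingale and drift parts. Then
$$\big(\mathbb E|X_n-X_0|^2\big)^{1/2}\le\big(\sqrt n+n\sqrt\vartheta\big)\,2\kappa\sqrt{d\vartheta}=2\kappa\sqrt d\,\big(\sqrt{n\vartheta}+n\vartheta\big).$$
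The covariance assumption and (F3) make the left side at least $\sqrt d$. This forces $\sqrt{n\vartheta}\ge1/(4\kappa)$, which is the claim. ∎

For fixed $\kappa$ and $2\le K\le e^d$, Algorithm 1 achieves this decorrelation in $O(d/\log K)$ steps. Indeed, $T_K$ is a positive operator, because it is the marginal of a two-block Gibbs sampler, and so Theorem 2 bounds its autocorrelations. Algorithm 1 is therefore optimal up to constants in this larger family as well.

The results concern isotropic random-walk proposals and one move per round. They do not cover Langevin proposals, or methods that compute many successive steps in parallel, such as [14]. The constant in Theorem 3 is proved only for fixed $\kappa$.

## References

1. C. Andrieu, A. Lee, S. Power and A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. *Ann. Appl. Probab.* 34 (2024).
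2. C. Andrieu, A. Lee and M. Vihola. Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. *Bernoulli* 24 (2018).
3. D. Bakry and M. Ledoux. Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. *Invent. Math.* 123 (1996).
4. K. Ball. An elementary introduction to modern convex geometry. In *Flavors of Geometry* (1997).
5. M. Bédard, R. Douc and E. Moulines. Scaling analysis of multiple-try MCMC methods. *Stochastic Process. Appl.* 122 (2012).
6. H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22 (1976).
7. A. Brown and G. L. Jones. Lower bounds on the rate of convergence for accept-reject-based Markov chains in Wasserstein and total variation distances. *Bernoulli* (2025).
8. B. Calderhead. A general construction for parallelizing Metropolis–Hastings algorithms. *Proc. Natl. Acad. Sci. USA* 111 (2014).
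9. R. Caprio, S. Power and A. Q. Wang. Analysis of multiple-try Metropolis via Poincaré inequalities. Preprint (2025).
10. Y. Chen, S. Chewi, A. Salim and A. Wibisono. Improved analysis for a proximal algorithm for sampling. *COLT* (2022).
11. P. Gagnon, F. Maire and G. Zanella. Improving multiple-try Metropolis with local balancing. *J. Mach. Learn. Res.* 24 (2023).
12. N. E. Glatt-Holtz, A. J. Holbrook, J. A. Krometis and C. F. Mondaini. Mad Props: parallelism in Markov chain Monte Carlo through the lens of the infinite proposal limit. arXiv:2605.21899 (2026).
13. S. Goel, R. Montenegro and P. Tetali. Mixing time bounds via the spectral profile. *Electron. J. Probab.* 11 (2006).
14. S. Grazzi and G. Zanella. Parallel computations for Metropolis Markov chains with Picard maps. Preprint (2025).
15. Y. T. Lee, R. Shen and K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. *COLT* (2021).
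16. J. S. Liu, F. Liang and W. H. Wong. The multiple-try method and local optimization in Metropolis sampling. *J. Amer. Statist. Assoc.* 95 (2000).
17. K. L. Mengersen and R. L. Tweedie. Rates of convergence of the Hastings and Metropolis algorithms. *Ann. Statist.* 24 (1996).
18. G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206 (1986).
19. F. Pozza and G. Zanella. On the fundamental limitations of multiproposal Markov chain Monte Carlo algorithms. *Biometrika* (2025).
20. H. Tjelmeland. Using all Metropolis–Hastings proposals to estimate mean values. Technical report, NTNU (2004).
21. B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36 (1965).
22. G. Wang. Exact convergence analysis of the independent Metropolis–Hastings algorithms. *Bernoulli* 28 (2022).
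23. X. Yang and J. S. Liu. Convergence rate of multiple-try Metropolis independent sampler. *Stat. Comput.* 33 (2023).
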